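\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\Hnr}[1]{{\rm H}^{#1}_{\rm nr}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\B}{{\rm B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Finite simple groups that are not mixed Tate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using unramified cohomological invariants of centralizers, we disprove Totaro's conjecture that the classifying space of a finite simple group has a mixed Tate motive. The conjecture fails for every simple group of Lie type of relative rank at least $24$, and for the groups ${\rm Sz}(2^m)$ and ${}^2{\rm G}_2(3^m)$ with $m\geq5$. It also fails for every simple group of Lie type other than ${\rm PSL}_2$ over a non-prime field of characteristic at least $5$. In all these cases the Chow ring of the classifying space grows under some extension of the base field $\CC$.
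\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Tot16} B.~Totaro defined the compactly supported motive of the classifying space $\B G$ of a finite group $G$, and called $G$ \emph{mixed Tate} if this motive is. Over $\CC$ he established this property for the symmetric groups, for the $p$-groups of order at most $p^4$, and for ${\rm GL}_n(q)$ after localizing at an odd prime not dividing $q$. A mixed Tate group has the \emph{weak Chow K\"unneth property}: the map
\[\CH^\bullet(\B G_\CC)\longrightarrow \CH^\bullet(\B G_E)\]
is surjective for every field $E/\CC$. This in turn forces the unramified cohomology of $\B G$ to be trivial, so the counterexamples to Noether's problem of Saltman \cite{Sal} and Bogomolov \cite{Bog} are not mixed Tate.

These examples have a nonzero unramified Brauer group. For simple groups that obstruction vanishes by a theorem of Kunyavski\u{\i} \cite{Kun}, and Bogomolov, Petrov and Tschinkel \cite{BPT} proved vanishing results in higher degree. Two problems remain:
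\begin{enumerate}
\item Is every finite simple group mixed Tate, as conjectured in \cite[Sec.~9]{Tot16}?
\item Does the result on ${\rm GL}_n(q)$ extend to the prime dividing $q$?
\end{enumerate}

We show that both answers are negative, and that the conjecture fails for all groups of Lie type of large rank. Say that $G$ has the weak Chow K\"unneth property \emph{at $p$} if the map above is surjective modulo $p$ for every $E$.

\begin{maintheorem}\label{thm:A}
Let $q=p^m$ be a prime power, and let $G$ be one of the following groups:
\begin{enumerate}
\item ${\rm Sz}(q)$ with $p=2$, or ${}^2{\rm G}_2(q)$ with $p=3$, where $m\geq5$ is odd;
\item ${\rm PSL}_n(q)$ or ${\rm GL}_n(q)$, where $n\geq16$;
\item the simple unitary, symplectic or orthogonal group over $\FF_q$ of a form of Witt index at least $24$.
\end{enumerate}
Then $G$ does not have the weak Chow K\"unneth property at $p$. In particular, $G$ is not mixed Tate.
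\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $q=p^m$ with $p\geq5$ and $m\geq2$. Let $\mathbf G$ be a simply connected, absolutely almost simple group over $\FF_q$, and let $G$ be the quotient of $\mathbf G(\FF_q)$ by its center. Then $G$ has the weak Chow K\"unneth property at $p$ if and only if $\mathbf G={\rm SL}_2$. In particular, in every other type the simple group $G$ is not mixed Tate.
\end{maintheorem}

The unramified classes that we use live on subgroups of $G$. The weak Chow K\"unneth property at $p$ passes from a group to the centralizer of any elementary abelian $p$-subgroup. This can be deduced from Hemminger's computation \cite{Hem} of Lannes's $T$-functor on Chow rings; in Section \ref{sec:cent} we give a short direct proof, separating conjugacy classes by Chern classes in the manner of Quillen \cite{Qui}. It then suffices to find in each group one centralizer with nonzero unramified cohomology.

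We treat Theorem \ref{thm:A} first, as classes of degree two of the kind found by Saltman and Bogomolov are enough for it. Theorem \ref{thm:B} needs a class of degree three. The first unramified classes of this degree for finite groups are due to Peyre \cite{Pey08}, with further examples in \cite{HKY}. Ours is the volume cocycle of a group of affine transformations, and we show that it is nonzero by combining Peyre's description of negligible classes with evaluation on a nilmanifold.

We do not classify the mixed Tate simple groups. Our theorems leave out the alternating and sporadic groups, and most groups of small rank over prime fields or in characteristic $2$ and $3$. Nor do they decide whether $\B G$ is stably rational for the groups above.

\subsection*{Notation}
The letter $p$ always denotes a prime. Classifying spaces are taken over $\CC$ unless a field $E/\CC$ appears as a subscript, and we write $\Ch^\bullet=\CH^\bullet/p$. Elements of this ring need not be homogeneous. The centralizer of $A$ in $G$ is $C_G(A)$, and the absolute Galois group of a field $K$ is $\Gamma_K$.

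\section{Preliminaries}

\subsection{Chow rings of classifying spaces}
We refer to \cite[Ch.~2]{Tot14} for the following facts, all of which are compatible with extension of the field $E/\CC$.
\begin{enumerate}
\item The ring $\Ch^\bullet(\B G_E)$ is commutative and contravariant in the finite group $G$, and complex representations of $G$ have Chern classes in it.
\item For $H\subseteq G$ there is a degree-preserving transfer $\tr_H^G$, the pushforward along the finite \'etale map $\B H\to\B G$. It satisfies base change, the projection formula and the double coset formula, and $\tr_H^G\res_H^G$ is multiplication by $[G:H]$.
\item We have $\Ch^\bullet(\B(\ZZ/p\times G)_E)=\Ch^\bullet(\B G_E)[t]$, where $t$ is the first Chern class of the character $1\mapsto e^{2\pi i/p}$ of $\ZZ/p$.
\end{enumerate}

\subsection{Unramified invariants}
A cohomological invariant of $G$ of degree $i$ assigns to each $G$-torsor over a field $K/\CC$, given by a homomorphism $\rho\colon\Gamma_K\to G$, a class in $\Hh^i(K,\ZZ/p)$, functorially in $K$. For example, a class $\alpha\in\Hh^i(G,\ZZ/p)$ gives the invariant $\rho\mapsto\rho^*\alpha$. An invariant is \emph{unramified} if its values have zero residue at all discrete valuations trivial on $\CC$.

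The unramified invariants form a group $\Hnr{i}(G)$, contravariant in $G$. If $V$ is a faithful representation, evaluation at the generic torsor identifies it with $\Hnr{i}(\CC(V)^G/\CC,\ZZ/p)$; see \cite[Part~I, Secs.~12 and 33]{GMS}. We will use three known results.

\begin{thm}[Totaro \cite{Tot16}]\label{thm:totaro}
A mixed Tate group has the weak Chow K\"unneth property. If $G$ has the weak Chow K\"unneth property at $p$, then $\Hnr{i}(G)=0$ for all $i>0$.
\end{thm}

\begin{thm}[Bogomolov \cite{Bog}]\label{thm:bog}
The group $\Hnr{2}(G)$ is the $p$-torsion of the group of classes in $\Hh^2(G,\QQ/\ZZ)$ that vanish on all abelian subgroups of $G$.
\end{thm}

\begin{thm}[Peyre \cite{Pey99}; see also {\cite[Ch.~5]{Tot14}}]\label{thm:peyre}
Under the isomorphism $\Hh^3(G,\QQ/\ZZ)\simeq\Hh^4(G,\ZZ)$, the kernel of
\[\Hh^3(G,\QQ/\ZZ)\to\Hh^3(\CC(V)^G,\QQ/\ZZ)\]
is the image of $\CH^2(\B G)$. This image is generated by second Chern classes of complex representations.
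\end{thm}

\subsection{Centralizers}\label{sec:cent}
Let $H$ be a finite group and $y\in H$ an element of order $p$. For $x\in\Ch^\bullet(\B H_E)$, let $x(y)\in\FF_p$ be the result of pulling $x$ back along the map $\ZZ/p\to H$ that sends $1$ to $y$, and then setting $t=1$. The map $x\mapsto x(y)$ is a ring homomorphism.

Now let $z\in H$ be \emph{central} of order $p$. Pulling back along $\mu\colon\ZZ/p\times H\to H$, $(i,h)\mapsto z^ih$, and setting $t=1$ defines a ring endomorphism $\varepsilon_z$ of $\Ch^\bullet(\B H_E)$. It commutes with extension of $E$.

\begin{lm}\label{lm:eps}
Let $H'$ be a subgroup of $H$.
\begin{enumerate}
\item If $x$ has degree $d$, then $\varepsilon_z(x)-x$ is a sum of terms of degree less than $d$. For any $x$, the component of degree zero of $\varepsilon_z(x)$ is $x(z)$.
\item If $z\in H'$, then $\varepsilon_z\tr_{H'}^H=\tr_{H'}^H\varepsilon_z$.
\item If $z\notin H'$, then $\tr_{H'}^H=0$.
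\end{enumerate}
\end{lm}
\begin{proof}
For (1), restrict $\mu^*x$ to the two factors. For (2), note that $\mu$ is surjective and $\mu^{-1}(H')=\ZZ/p\times H'$, and apply base change and the projection formula. In case (3) the transfer factors through the transfer to $H'\times\langle z\rangle$. Restriction from this group to $H'$ is surjective, and its composite with the transfer is multiplication by $p$, which is zero.
\end{proof}

\begin{lm}\label{lm:sep}
There is $\varphi\in\Ch^\bullet(\B H)$ such that $\varphi(z)=1$ and $\varphi(y)=0$ for every element $y\neq z$ of order $p$.
\end{lm}
\begin{proof}
As $z$ is central, such a $y$ is not conjugate to $z$, so $y$ and $z$ have different traces in some representation $W$. If $e^{2\pi ia/p}$ is an eigenvalue of $y$ with multiplicity $n_a$, the total Chern class of $W$ pulls back to $\prod_{a\neq0}(1+at)^{n_a}\in\FF_p[t]$. This polynomial and $\dim W$ determine all the $n_a$. Hence some Chern class $c$ of $W$ satisfies $c(y)\neq c(z)$. Put $\varphi_y=(c-c(y))/(c(z)-c(y))$ and $\varphi=\prod_y\varphi_y$.
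\end{proof}

\begin{prop}\label{prop:cent}
Let $A$ be an elementary abelian $p$-subgroup of $G$. If $G$ has the weak Chow K\"unneth property at $p$, then so does $C_G(A)$.
\end{prop}
\begin{proof}
Centralizing the generators of $A$ one at a time, we may assume that $A=\langle z\rangle$ has order $p$. Put $C=C_G(z)$, and choose $\varphi\in\Ch^\bullet(\B C)$ as in Lemma \ref{lm:sep}. Let $x\in\Ch^d(\B C_E)$, and let $r>d$ be a power of $p$. We claim that
\begin{equation}\label{eq:split}
x=\text{the component of degree $d$ of }\ \varepsilon_z\res_C^G\tr_C^G(\varphi^rx).
\end{equation}

For $g\in G$ put $C_g=C\cap gCg^{-1}$, and let $j_g\colon C_g\to C$ be the map $h\mapsto g^{-1}hg$. The double coset formula and Lemma \ref{lm:eps}(2), (3) give
\[\varepsilon_z\res_C^G\tr_C^G(\varphi^rx)=\sum_{g\in C\backslash G/C,\ z\in C_g}\tr_{C_g}^C\bigl(\varepsilon_z(j_g^*\varphi)^r\,\varepsilon_z(j_g^*x)\bigr).\]
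Raising to the power $r$ is additive, so $\varepsilon_z(j_g^*\varphi)^r$ is the constant $\varphi(g^{-1}zg)$ plus terms of degree at least $r$. The constant is $1$ if $g\in C$, and $0$ otherwise. Thus in degrees at most $d$ the sum agrees with $\varepsilon_z(x)$, and \eqref{eq:split} follows from Lemma \ref{lm:eps}(1).

By hypothesis the class $\tr_C^G(\varphi^rx)$ comes from $\CC$. By \eqref{eq:split}, so does $x$.
\end{proof}

Together with Theorem \ref{thm:totaro} this gives the criterion used in the rest of the paper.

\begin{cor}\label{cor:crit}
If $\Hnr{i}(C_G(A))\neq0$ for some $i>0$ and some elementary abelian $p$-subgroup $A$, then $G$ does not have the weak Chow K\"unneth property at $p$, and it is not mixed Tate.
\end{cor}

\begin{rmk}\label{rmk:center}
Suppose that $G=\widetilde G/D$ with $D$ central of order prime to $p$, and let $A$ be a $p$-subgroup of $\widetilde G$. Then $A$ embeds in $G$, and $C_G(A)=C_{\widetilde G}(A)/D$. Indeed, if $gag^{-1}=ad$ with $a\in A$ and $d\in D$, then $d=1$ by comparing orders.
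\end{rmk}

\section{Suzuki, Ree and classical groups}

For the groups of Theorem \ref{thm:A} we can work in degree two. We use Theorem \ref{thm:bog} in the following familiar form.

\begin{lm}\label{lm:two}
Let $P$ be a finite $p$-group and $N$ a normal subgroup such that $U=P/N$ is abelian. Let $\beta\colon U\times U\to\QQ/\ZZ$ be an alternating biadditive form. Assume that:
\begin{enumerate}
\item $\beta(\bar g,\bar h)=0$ whenever $g,h\in P$ commute;
\item no homomorphism $\lambda\colon N/[P,N]\to\QQ/\ZZ$ satisfies $\beta(\bar g,\bar h)=\lambda([g,h])$ for all $g,h\in P$.
\end{enumerate}
Then $\Hnr{2}(P)\neq0$.
\end{lm}
\begin{proof}
For a finite abelian group, $\Hh^2(-,\QQ/\ZZ)$ is naturally the group of alternating forms. In the exact sequence
\[{\rm Hom}(N/[P,N],\QQ/\ZZ)\to\Hh^2(U,\QQ/\ZZ)\to\Hh^2(P,\QQ/\ZZ)\]
the first map sends $\lambda$ to the form $\lambda([g,h])$, up to sign. So the image of $\beta$ in $\Hh^2(P,\QQ/\ZZ)$ is nonzero by (2), and it vanishes on abelian subgroups by (1). Some multiple of it has order $p$.
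\end{proof}

\subsection{Suzuki and Ree groups}\label{sec:suz}
Let $q=p^m$ with $p\in\{2,3\}$ and $m\geq3$ odd, and let $\theta$ be the automorphism of $\FF_q$ whose square is $x\mapsto x^p$. We recall some facts from \cite{Suz,Tit,War}. A Sylow $2$-subgroup $P$ of $G={\rm Sz}(q)$ is the set $\FF_q^2$ with the product
\[(x,y)(x',y')=(x+x',\ y+y'+x^\theta x').\]
A Sylow $3$-subgroup $P$ of $G={}^2{\rm G}_2(q)$ is the set $\FF_q^3$ with the product
\[(x,y,z)(x',y',z')=(x+x',\ y+y'+x^\theta x',\ z+z'-xy'+x'y-x^{\theta+1}x').\]
In both cases the center $A$ of $P$ is the last coordinate axis, so it is elementary abelian, and $C_G(A)=P$.

\begin{prop}\label{prop:suz}
If $m\geq5$, then $\Hnr{2}(P)\neq0$.
\end{prop}
\begin{proof}
Let $N$ be the subgroup $x=0$, so that $U=\FF_q$. If two elements with first coordinates $x\neq0$ and $x'$ commute, then $x^\theta x'=xx'^\theta$. So $x'/x$ is fixed by $\theta$ and lies in $\FF_p$. Hence each of the $p^{m(m-1)/2}$ alternating forms on $U$ satisfies condition (1) of Lemma \ref{lm:two}.

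For $p=2$ the group $N$ is central of order $q$. For $p=3$ it has order $q^2$, and the formula for the product gives $[P,N]=A$. In both cases $N/[P,N]$ has order $p^m$, so at most $p^m$ forms violate condition (2). Since $m(m-1)/2>m$, the lemma applies.
\end{proof}

\subsection{A test algebra}
Let $\FF$ be any finite field of characteristic $p$. Let $R$ be the $\FF$-algebra with basis $1,e_1,e_2,e_3,e_4,f_1,f_2,f_3$ in which
\[e_1e_4=e_2e_3=f_1,\qquad e_2e_4=f_2,\qquad e_3e_4=f_3,\]
and all other products of two basis elements different from $1$ are zero. The $e_i$ and $f_j$ span an ideal $I$ in which all triple products vanish. So $R$ is associative and local, and $R^*=\FF^*\times(1+I)$.

\begin{prop}\label{prop:alg}
We have $\Hnr{2}(1+I)\neq0$.
\end{prop}
\begin{proof}
Take $N=1+I^2$, so that $U=I/I^2=\FF^4$. For $u,v\in U$ put $d_{ij}=u_iv_j-u_jv_i$. The commutator of lifts of $u$ and $v$ is
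\[1+(d_{14}+d_{23})f_1+d_{24}f_2+d_{34}f_3.\]
If it is trivial, the Pl\"ucker relation $d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}=0$ gives $d_{14}^2=0$. Hence the form $\beta={\rm Tr}_{\FF/\FF_p}(d_{14})$, with values in $\FF_p\subset\QQ/\ZZ$, satisfies condition (1) of Lemma \ref{lm:two}. Now pick $a\in\FF$ of trace $1$. The pairs $(ae_1,e_4)$ and $(ae_2,e_3)$ have the same commutator, while $\beta$ takes the values $1$ and $0$ on them. This gives condition (2).
\end{proof}

\subsection{Classical groups}\label{sec:class}
Let $\widetilde G$ be one of the groups ${\rm GL}(V)$, ${\rm SL}(V)$, ${\rm SU}(V)$, ${\rm Sp}(V)$, $\Omega(V)$. Here $V$ is a vector space over $\FF=\FF_q$, or over $\FF=\FF_{q^2}$ in the unitary case. We assume that $\dim V\geq16$ in the linear cases, and that the Witt index is at least $24$ in the others. Odd orthogonal groups in characteristic $2$ are treated as symplectic groups.

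\begin{prop}\label{prop:class}
There are an elementary abelian $p$-subgroup $A\subset\widetilde G$ and a split surjective homomorphism $C_{\widetilde G}(A)\to1+I$.
\end{prop}
\begin{proof}
Let $Y_1,Y_2,Y_3$ be copies of $R$. In the linear cases write $V=Y\oplus V_0$ with $Y=Y_1\oplus Y_2$. In the other cases write $V=(Y\oplus Y^*)\perp V_0$, where $Y=Y_1\oplus Y_2\oplus Y_3$ and $Y^*$ are totally singular and in duality. The group ${\rm GL}(Y)$ acts on $V$, dually on $Y^*$ and trivially on $V_0$. Its $p$-elements lie in the perfect group ${\rm SL}(Y)$, and hence in $\widetilde G$.

For $r\in R$ let $a_r=1+\phi_r\in{\rm GL}(Y)$, where $\phi_r$ maps $Y_2$ to $Y_1$ by right multiplication by $r$ and kills the other summands. In the nonlinear cases let also $b=1+\psi$, where $\psi$ maps $Y_3$ identically to $Y_1$ and kills the other summands. Any product of two of the maps $\phi_r,\psi$ is zero, so these elements generate an elementary abelian $p$-group $A$.

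In the linear cases $Y_1=(a_1-1)V$. In the others
\[(a_1-1)V=Y_1\oplus Y_2^*,\qquad (b-1)V=Y_1\oplus Y_3^*,\]
and $Y_1$ is the intersection of these subspaces. So every $c\in C_{\widetilde G}(A)$ preserves $Y_1$.

The kernel of $a_1-1$ on $V$ is contained in that of $a_r-1$. It follows that for any $v\in V$ such that $y=(a_1-1)v$ lies in $Y_1$, we have $(a_r-1)v=yr$. Applying this to $v$ and to $cv$ gives
\[c(yr)=(a_r-1)cv=(cy)r.\]
Thus $c$ acts on $Y_1=R$ as left multiplication by a unit, and we get a homomorphism $C_{\widetilde G}(A)\to R^*\to1+I$. Letting $1+I$ act by left multiplication on all the $Y_i$ gives a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Case (1) follows from Proposition \ref{prop:suz} and Corollary \ref{cor:crit}. In cases (2) and (3) we have $G=\widetilde G/D$, with $\widetilde G$ as above and $D$ central of order prime to $p$. The homomorphism of Proposition \ref{prop:class} kills $D$. By Remark \ref{rmk:center}, the group $1+I$ is then a retract of $C_G(A)$. So $\Hnr{2}(C_G(A))\neq0$ by Proposition \ref{prop:alg}, and Corollary \ref{cor:crit} applies.
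\end{proof}

\section{Groups of Lie type over non-prime fields}

From now on $p\geq5$ and $\FF=\FF_q$, with $q=p^m$ and $m\geq2$.

\subsection{The Jacobi group and its volume class}
Let $(M,\omega)$ be a symplectic vector space over $\FF$. The Jacobi group $J(M)$ is the set $M\times\FF\times{\rm Sp}(M)$ with the product
\begin{equation}\label{eq:jac}
(u,c,s)(u',c',s')=(u+su',\ c+c'+\omega(u,su'),\ ss').
\end{equation}
The elements with $s=1$ form the Heisenberg group $H(M)$. We write $J$ and $H$ for these groups when $M=\FF^2$ and $\omega=\det$. Let $Z\simeq\FF$ be the central subgroup of $J$ formed by the elements $(0,c,1)$.

The group $J$ acts on $J/{\rm SL}_2(\FF)=\FF^3$ by affine transformations. The linear part of $(u,c,s)$ is
\[(u',c')\mapsto(su',\ c'+\omega(u,su')).\]
It has determinant $1$ and fixes the vector $e=(0,0,1)$. The translation part $\xi(u,c,s)=(u,c)$ is a crossed homomorphism for this linear action. We obtain an $\FF$-valued $3$-cocycle $\nu=\det(\xi\cup\xi\cup\xi)$, namely
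\[\nu(g_1,g_2,g_3)=\det\bigl(\xi(g_1),\ g_1\xi(g_2),\ g_1g_2\xi(g_3)\bigr).\]
These formulas make sense over any commutative ring. We fix an additive map $\lambda\colon\FF\to\FF_p$ with $\lambda(1)=1$, and set
\[\alpha=[\lambda\circ\nu]\in\Hh^3(J,\ZZ/p).\]

\subsection{Residues}
We begin with two cases in which $\nu$ is easy to control.

\begin{lm}\label{lm:twist}
Let $\rho\colon\Gamma_K\to J$ and $\chi\colon\Gamma_K\to Z$ be homomorphisms. Then $(\chi\rho)^*[\nu]=\rho^*[\nu]$.
\end{lm}
\begin{proof}
Multiplying $\rho$ by $\chi$ does not change the linear action, and it replaces $\xi$ by $\xi+\chi e$. Expand the triple cup product. The terms in which $e$ occurs at least twice vanish, because $\det$ is alternating. By graded commutativity, each term in which $e$ occurs once has class $\pm\chi\cup\omega(u\cup u)$. Finally $\omega(u\cup u)$ is a coboundary, as by \eqref{eq:jac} its value at $(g,h)$ is $c(gh)-c(g)-c(h)$.
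\end{proof}

Let $S$ be the Sylow $p$-subgroup of $J$ on which $s$ has the form $(x,y)\mapsto(x,y+wx)$. We write its elements as $(x,y,c;w)$. The product is
\[(x,y,c;w)(x',y',c';w')=(x+x',\ y+y'+wx',\ c+c'+xy'-x'y+wxx';\ w+w').\]
For $g=(x,y,c;w)$, induction on the positive integer $t$ gives
\[g^t=\Bigl(tx,\ ty+\tbinom t2wx,\ tc+\tbinom{t+1}3wx^2;\ tw\Bigr).\]
The identity $g^tg^{t'}=g^{t+t'}$ therefore holds as an identity of polynomials over $\ZZ[1/6]$. So the same formula defines a homomorphism $\FF\to S$, $t\mapsto g^t$.

\begin{lm}\label{lm:line}
Let $K$ be a field containing $\CC$. If $\rho\colon\Gamma_K\to S$ factors through the homomorphism $t\mapsto g^t$, then $\rho^*[\nu]=0$.
\end{lm}
\begin{proof}
Consider the expression
\[\Pi(t_1,t_2,t_3)=\sum_{\sigma\in{\rm S}_3}{\rm sgn}(\sigma)\,\nu(g^{t_{\sigma(1)}},g^{t_{\sigma(2)}},g^{t_{\sigma(3)}}).\]
Treating $x,y,c,w$ as variables, it is a polynomial in the $t_i$ over the ring $T=\ZZ[1/6][x,y,c,w]$. For integers $t_i$ it is the value of a class in $\Hh^3(\ZZ,T)=0$ on a $3$-cycle. Hence $\Pi$ is the zero polynomial.

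It follows that the class of $\nu$ in $\Hh^3(\FF,\FF)$ pulls back to zero under every homomorphism $\ZZ^3\to\FF$. The mod $p$ cohomology of the additive group $\FF$ is the tensor product of the exterior algebra on $\Hh^1$ with the polynomial algebra on the Bocksteins of $\Hh^1$. These pullbacks kill the Bocksteins and detect the exterior part of degree three. So our class lies in the ideal generated by the Bocksteins. The latter vanish over $K$, since by Kummer theory every character $\Gamma_K\to\ZZ/p$ lifts to $\ZZ/p^2$.
\end{proof}

\begin{prop}\label{prop:unram}
The invariant of $J$ defined by $\alpha$ is unramified.
\end{prop}
\begin{proof}
It is enough to consider homomorphisms $\rho\colon\Gamma_K\to J$ with $K=\kappa((\pi))$ and $\kappa\supseteq\CC$. Whether the residue vanishes is not affected by an extension of $K$ of degree prime to $p$. So we may assume that $\rho$ takes values in $S$. We have $\Gamma_K=\Gamma_\kappa\times\widehat\ZZ$, where the second factor is the inertia group. Let $g=(x,y,c;w)$ be the image of a topological generator of this factor. The image of $\rho$ lies in $C_S(g)$.

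By the product formula,
\begin{equation}\label{eq:comm}
(0,y_1,c_1;w_1)\text{ commutes with }(x_2,y_2,c_2;w_2)\iff x_2y_1=x_2w_1=0.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $g\in Z$. Then $\rho=\chi\rho_0$, where $\chi$ takes values in $Z$ and $\rho_0$ is unramified. By Lemma \ref{lm:twist} we have $\rho^*\alpha=\rho_0^*\alpha$, which has zero residue.
\item Suppose that $x=0$ and $g\notin Z$. By \eqref{eq:comm}, all elements of $C_S(g)$ have first coordinate zero. So $\xi\circ\rho$ takes values in the $S$-stable plane $x=0$ of $\FF^3$, and the cocycle $\rho^*\nu$ is identically zero.
\item Suppose that $x\neq0$. For $h\in C_S(g)$ there is a unique $t\in\FF$ such that $hg^{-t}$ has first coordinate zero, and then $hg^{-t}\in Z$ by \eqref{eq:comm}. Thus $C_S(g)=Z\times\{g^t\mid t\in\FF\}$, and $\rho^*\alpha=0$ by Lemmas \ref{lm:twist} and \ref{lm:line}.\qedhere
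\end{itemize}
\end{proof}

\subsection{A test manifold}
The next step is the only one that uses the hypothesis $q\neq p$.

\begin{prop}\label{prop:nonzero}
The invariant of $H$ defined by the restriction of $\alpha$ is nonzero.
\end{prop}
\begin{proof}
Let $H_0\subset H$ be the subgroup of order $p^3$ formed by the elements with coordinates in $\FF_p$. Let $\Lambda$ be the group $\ZZ^2\times\ZZ$ with the same product, so that reduction modulo $p$ maps $\Lambda$ onto $H_0$. The group $\Lambda$ acts freely and properly on $\mathbb R^3$ by affine maps of determinant $1$, with fundamental domain $[0,1)^3$. The quotient $X$ is a closed oriented aspherical manifold of volume $1$. Pulling back to $X$ and evaluating on $[X]$ defines a homomorphism
\[\tau\colon\Hh^4(H_0,\ZZ)\simeq\Hh^3(H_0,\QQ/\ZZ)\to\QQ/\ZZ.\]

Consider the chain map sending a bar simplex $[g_1|\cdots|g_k]$ of $\Lambda$ to the image in $X$ of the affine simplex with vertices $0,\xi(g_1),\dots,\xi(g_1\cdots g_k)$. It induces the isomorphism $\Hh_\bullet(\Lambda,\ZZ)\simeq\Hh_\bullet(X,\ZZ)$. For $k=3$ the signed volume of this simplex is $\nu(g_1,g_2,g_3)/6$. So the integral cocycle $\nu$ takes the value $6$ on $[X]$. Viewing $\alpha$ as a class with coefficients in $\QQ/\ZZ$, we get
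\[\tau(\alpha|_{H_0})=6/p\neq0.\]
By Theorem \ref{thm:peyre}, it remains to show that $\tau(c_2(W|_{H_0}))=0$ for every complex representation $W$ of $H$.

Every character of $H_0$ factors through $\FF_p^2$. Its pullback to $\Lambda$ factors through $\ZZ^2$, hence lifts to $\QQ$, and so has zero first Chern class. Therefore
\[\tau(c_1(\chi)c_1(\chi'))=\pm\langle\chi\cup c_1(\chi'),[X]\rangle=0\]
for all characters $\chi,\chi'\colon H_0\to\QQ/\ZZ$. By the Whitney formula, the function $\delta=\tau\circ c_2$ is additive on representations of $H_0$, and it vanishes on sums of characters.

Let $V$ be an irreducible representation of $H_0$ of dimension $p$. The center of $H_0$ acts trivially on $V\otimes V^*$, which is thus a sum of characters. Since
\[c_2(V\otimes V^*)=2p\,c_2(V)-(p-1)c_1(V)^2,\]
we have $2p\,\delta(V)=0$. As $\Hh^4(H_0,\ZZ)$ is a $p$-group, this gives $p\,\delta(V)=0$.

Now let $W$ be an irreducible representation of $H$. If its central character is trivial on $Z\cap H_0$, then $W|_{H_0}$ is a sum of characters. Otherwise $W$ has dimension $q$, and $W|_{H_0}$ is a sum of $q/p$ copies of one representation $V$ as above. As $p$ divides $q/p$, we have $\delta(W|_{H_0})=0$ in both cases.
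\end{proof}

\subsection{Centralizers in groups of Lie type}
We can now carry the class $\alpha$ to the groups of Theorem \ref{thm:B}.

\begin{prop}\label{prop:lie}
Let $G$ be as in Theorem \ref{thm:B}, with $\mathbf G\neq{\rm SL}_2$. There are an elementary abelian $p$-subgroup $A\subset G$ and homomorphisms
\[H\to C_G(A)\to J\]
whose composite is the inclusion.
\end{prop}
\begin{proof}
Choose a maximal torus and a Borel subgroup containing it, both defined over $\FF$. The highest root $\gamma$ and its coroot $\gamma^\vee$ are then defined over $\FF$. The coroot gives a grading $\mathfrak g=\bigoplus_{i=-2}^2\mathfrak g_i$ and a parabolic subgroup. We write $Q\rtimes L$ for the group of $\FF$-points of the latter, with $L$ centralizing $\gamma^\vee$. The space $\mathfrak g_2$ is the root space of $\gamma$, which we identify with $\FF$, and $M=\mathfrak g_1$ is nonzero because $\mathbf G\neq{\rm SL}_2$.

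Let $Z_\gamma\subset Q$ be the root subgroup of $\gamma$. It is central in $Q$, the quotient $Q/Z_\gamma$ is isomorphic to $M$ as an $L$-module, and the commutator is given by the bracket $M\times M\to\mathfrak g_2$ (see \cite{ABS}). The bracket is nondegenerate. Indeed, over $\overline\FF$, if $\eta$ is a root of $\mathfrak g_1$ then so is $\gamma-\eta$, and the structure constant of this pair is $\pm1$, $\pm2$ or $\pm3$. Let $\omega$ be half the bracket.

As $p$ is odd, the rule $a+b=ab[b,a]^{1/2}$ makes $Q$ an abelian group on which $L$ acts. The central element $\gamma^\vee(-1)$ of $L$ splits it into the eigenspaces $M$ and $Z_\gamma$. This identifies $Q$ with $H(M)$, compatibly with the action of $L$.

By the Bruhat decomposition, an element centralizing $Z_\gamma$ lies in the cell of an element of the Weyl group fixing $\gamma$, and hence in $Q\rtimes L$. So the centralizer of $Z_\gamma$ in $\mathbf G(\FF)$ is $Q\rtimes L_0$, where $L_0$ is the kernel of the action of $L$ on $\mathfrak g_2$. As $L_0$ preserves $\omega$, we get a homomorphism
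\[Q\rtimes L_0\to J(M)\]
which is the identity on $H(M)$ and kills the center of $\mathbf G(\FF)$.

Write $M=(W\oplus W^*)\perp M_0$, where $W$ and $W^*$ are isotropic and $M_0$ is a plane. Let $A=W\times\FF\subset H(M)$, an elementary abelian group containing $Z_\gamma$. In $J(M)$, conjugation by $(u,c,s)$ sends $(v,0,1)$ to $(sv,2\omega(u,sv),1)$. So the centralizer of $A$ consists of the elements with $u\in W^\perp$ and $s|_W={\rm id}$. Reducing $u$ and $s$ modulo $W$ maps it homomorphically to $J(W^\perp/W)\simeq J$.

Composing the two maps and using Remark \ref{rmk:center}, we obtain a homomorphism $C_G(A)\to J$. It maps the subgroup $H(M_0)$ isomorphically onto $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\mathbf G\neq{\rm SL}_2$, and pull $\alpha$ back to the centralizer given by Proposition \ref{prop:lie}. The resulting invariant is unramified by Proposition \ref{prop:unram}, and it is nonzero by Proposition \ref{prop:nonzero}. So $\Hnr{3}(C_G(A))\neq0$, and Corollary \ref{cor:crit} applies.

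If $\mathbf G={\rm SL}_2$, a Sylow $p$-subgroup $P$ of $G$ is elementary abelian, so all of $\Ch^\bullet(\B P_E)$ comes from $\CC$. The transfer $\tr_P^G$ is surjective because $[G:P]$ is prime to $p$. Hence all of $\Ch^\bullet(\B G_E)$ comes from $\CC$ as well.
\end{proof}

\begin{rmk}
The hypothesis $q\neq p$ cannot be dropped from Theorem \ref{thm:B}. The Sylow $p$-subgroups of ${\rm PSL}_3(p)$ and ${\rm PSp}_4(p)$ have order at most $p^4$, so they are mixed Tate \cite{Tot16}. By the transfer argument above, these simple groups have the weak Chow K\"unneth property at $p$.
\end{rmk}

Totaro also shows \cite[Secs.~2 and 3]{Tot16} that if a mod $p$ Chow group of a variety over an algebraically closed field grows under some field extension, then it has arbitrarily large cardinality over suitable extensions. Each group $\Ch^i(\B G)$ is a Chow group of a variety, so we obtain:

\begin{cor}
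Let $G$ be a group as in Theorem \ref{thm:A}, or as in Theorem \ref{thm:B} with $\mathbf G\neq{\rm SL}_2$. There is an integer $i$ such that $\CH^i(\B G_E)/p$ has arbitrarily large cardinality as $E$ ranges over the extensions of $\CC$. In particular, for some $E$ the ring $\CH^\bullet(\B G_E)$ is not finitely generated.
\end{cor}

\begin{thebibliography}{Pey08}

\bibitem[ABS]{ABS} H.~Azad, M.~Barry and G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[Bog]{Bog} F.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem[BPT]{BPT} F.~Bogomolov, T.~Petrov and Yu.~Tschinkel, \emph{Unramified cohomology of finite groups of Lie type}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 55--73.

\bibitem[GMS]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

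\bibitem[Hem]{Hem} D.~Hemminger, \emph{Lannes's $T$-functor and equivariant Chow rings}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[HKY]{HKY} A.~Hoshi, M.~Kang and A.~Yamasaki, \emph{Degree three unramified cohomology groups}, J. Algebra \textbf{458} (2016), 120--133.

\bibitem[Kun]{Kun} B.~Kunyavski\u{\i}, \emph{The Bogomolov multiplier of finite simple groups}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 209--217.

\bibitem[Pey99]{Pey99} E.~Peyre, \emph{Application of motivic complexes to negligible classes}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 181--211.

\bibitem[Pey08]{Pey08} E.~Peyre, \emph{Unramified cohomology of degree 3 and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Qui]{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

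\bibitem[Sal]{Sal} D.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Suz]{Suz} M.~Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. \textbf{75} (1962), 105--145.

\bibitem[Tit]{Tit} J.~Tits, \emph{Les groupes simples de Suzuki et de Ree}, S\'eminaire Bourbaki, exp. 210 (1960/61).

\bibitem[Tot14]{Tot14} B.~Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge Tracts in Math. 204, Cambridge Univ. Press, 2014.

\bibitem[Tot16]{Tot16} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. \textbf{20} (2016), 2079--2133.

\bibitem[War]{War} H.~N.~Ward, \emph{On Ree's series of simple groups}, Trans. Amer. Math. Soc. \textbf{121} (1966), 62--89.

\end{thebibliography}
\end{document}
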